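\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\Av}{\mathop{\mathrm{Av}}}
\newcommand{\UAv}{\mathop{\overline{\mathrm{Av}}}}
\newcommand{\nn}[1]{|\!|\!|#1|\!|\!|}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Which multiple ergodic averages converge without commutativity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p_1,\dots,p_k$ be nonconstant integer polynomials in $d$ variables, and let $V_i$ be the space of directions in which $p_i$ is constant. We prove that the averages of
$$f_1(T_1^{p_1(n)}x)\cdots f_k(T_k^{p_k(n)}x)$$
converge in norm along every F{\o}lner sequence, for arbitrary measure preserving transformations $T_i$, if and only if the spaces $V_i$ are distinct. We also find the exact condition when some of the transformations have zero entropy. For polynomials of linear forms we show that the nilpotency hypothesis of Walsh's theorem is needed only among transformations whose forms are proportional. A Khintchine recurrence theorem for unrelated transformations follows.
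\end{abstract}

\maketitle

\section{Introduction}

In [A] Assani proved that the averages
$$\frac1{N^2}\sum_{n,m=1}^N f_1(T_1^nx)f_2(T_2^mx)f_3(T_3^{n+m}x)$$
converge a.e.\ with no relation assumed between the three transformations. By contrast, the averages of $f_1(T_1^nx)f_2(T_2^nx)$ can diverge [Ber], and Walsh's general norm convergence theorem [W] requires the transformations to generate a nilpotent group.

A few more patterns are known to need no such hypothesis. Chu and Frantzikinakis [CF] treated cubes of every dimension, and the iterates $m+q_i(n)$ averaged over long thin rectangles. Frantzikinakis and Host [FH2] proved norm convergence for $f_1(T_1^nx)f_2(T_2^{q(n)}x)$ when $\deg q\geq2$ and $T_1$ has zero entropy. For two nonlinear polynomials there are counterexamples of zero entropy [HSY], [Au].

These results raise the question of which patterns can do without commutativity. We answer it for norm convergence and all polynomial patterns. Throughout, $(X,\mathcal B,\mu)$ is a standard probability space, transformations are invertible and measure preserving, and $p_1,\dots,p_k\in\Z[n_1,\dots,n_d]$ are nonconstant. For bounded functions $f_i$ and a F{\o}lner sequence $(\Phi_N)$ in $\Z^d$ we consider
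\begin{equation}\label{main}
\frac1{|\Phi_N|}\sum_{n\in\Phi_N}f_1(T_1^{p_1(n)}x)\cdots f_k(T_k^{p_k(n)}x).
\end{equation}
We say that these averages \emph{converge} if they converge in $L^2(\mu)$ for all bounded $f_i$ and every F{\o}lner sequence. The limit is then independent of the sequence. To a polynomial $p$ we attach two subspaces of $\Q^d$,
$$V(p)=\{v:\partial_vp=0\},\qquad W(p)=\{v:\partial_vp\text{ is constant}\},$$
and we write $V_i=V(p_i)$, $W_i=W(p_i)$. Note that $V_i\subset W_i$ and $\dim W_i/V_i\leq1$.

\begin{theorem}
The averages \eqref{main} converge for all transformations $T_1,\dots,T_k$ if and only if the spaces $V_1,\dots,V_k$ are distinct. If two of the spaces coincide, weak convergence fails along some F{\o}lner sequence for some Bernoulli transformations.
\end{theorem}

Cubes are a case in which the $V_i$ are distinct hyperplanes. The theorem also gives, for instance, the convergence of
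$$\frac1{N^2}\sum_{n,m=1}^Nf_1(T_1^nx)f_2(T_2^mx)f_3(T_3^{n+m}x)f_4(T_4^{nm}x).$$
It shows that one cannot add a fifth unrelated transformation with iterate $n^2+m^2$ and keep convergence along all F{\o}lner sequences.

When two of the spaces coincide, an entropy assumption may restore convergence. The second theorem says exactly when it does.

\begin{theorem}
Let $Z\subset\{1,\dots,k\}$. The following are equivalent.
\begin{enumerate}
\item[(a)] The averages \eqref{main} converge whenever the $T_i$, $i\in Z$, have zero entropy.
\item[(b)] Every two distinct indices with the same space $V$ can be named $i,j$ in such a way that $j\in Z$ and $W_j\not\subset W_i$.
\end{enumerate}
If \textup{(b)} fails, there are counterexamples in which all the transformations are weakly mixing.
\end{theorem}

For $d=1$ and $k\geq2$, condition (b) leaves only the pattern of [FH2]. In several variables there are many more. For example, the iterates $n+m^2$, $m+n^2$ and $nm$ are allowed if the first two transformations have zero entropy. Our counterexamples use cubes far from the origin, whereas those of [HSY] and [Au] use the intervals $[1,N]$.

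Convergence can also be restored by imposing relations, and these need not involve transformations with different spaces.

\begin{theorem}
Suppose that, whenever a subspace $V$ occurs more than once among $V_1,\dots,V_k$, it is a hyperplane and the $T_i$ with $V_i=V$ generate a nilpotent group. Then the averages \eqref{main} converge.
\end{theorem}

In particular, let $p_i(n)=q_i(L_i(n))$ with $L_i$ linear forms and $q_i$ polynomials in one variable. Then it suffices that transformations with proportional forms generate nilpotent groups. For $d=1$ this is Walsh's theorem, which our proof uses.

We draw two corollaries. The first identifies the limit, as [A] does for weakly mixing cubes.

\begin{corollary}
If condition \textup{(b)} holds, all the $T_i$ are weakly mixing, and those with $i\in Z$ have zero entropy, then the limit of \eqref{main} is $\prod_i\int f_i\,d\mu$. If the $V_i$ are distinct and the $T_i$ are K-automorphisms, the averages over $[1,N]^d$ converge to this product a.e.
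\end{corollary}

The second is a Khintchine recurrence theorem with no hypothesis on the transformations. It applies for instance to $n$, $m$, $nm$.

\begin{corollary}
Assume that the $V_i$ are distinct, that $p_i(0)=0$, and that $\sum_i\phi_i(p_i)$ with $\phi_i\in\Q[t]$ is constant only if every $\phi_i$ is constant. Then for all transformations $T_i$, all $A\in\mathcal B$ and $\epsilon>0$, the set
$$\big\{n\in\Z^d:\ \mu(A\cap T_1^{-p_1(n)}A\cap\dots\cap T_k^{-p_k(n)}A)>\mu(A)^{k+1}-\epsilon\big\}$$
is syndetic.
\end{corollary}

Apart from the second half of Corollary 1, our results concern norm convergence. We do not prove a.e.\ convergence in Theorem 1 for general transformations. Nor do we know whether the word hyperplane can be removed from Theorem 3.

Estimating each orbit separately and then passing to nilsequences is the strategy of [A] and [CF]. The opposition between zero entropy and nonlinear iterates comes from [FH2], and the construction of counterexamples by matching two random processes from [Ber] and [FLW]. The proof of Theorem 3 draws on the approximation of correlation sequences by nilsequences in [F] and [FH1].

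\section{Proof of Theorem 1}

All functions will be real, and we assume $|f_i|\leq1$. Convergence in $L^1$ and in $L^2$ are then equivalent. We write $[H]=\{1,\dots,H\}$ and $\Av$ for the average over a finite set. For a bounded sequence $u\geq 0$ on $\Z^d$ we put
$$\UAv_nu(n)=\sup\limsup_N\Av_{n\in\Phi_N}u(n),$$
where the supremum is over all F{\o}lner sequences.

If $p(n+h)-p(n)=c$ for all $n$, then $p(n+mh)=p(n)+mc$ identically in $m$. Hence, for $h\in\Z^d$,
\begin{equation}\label{diff}
p(\cdot+h)-p\text{ is constant if and only if }h\in W(p),\text{ and then it equals }\partial_hp.
\end{equation}

A \emph{nil-family} on $\Z^d$ is the set of all sequences $F(g(n)\Gamma)$, where $G/\Gamma$ is a fixed filtered nilmanifold, $F$ ranges over a fixed ball of Lipschitz functions, and $g:\Z^d\to G$ ranges over the polynomial maps adapted to the filtration. We use three standard facts.
\begin{enumerate}
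\item[(N1)] The averages of such a sequence converge along every F{\o}lner sequence [L1].
\item[(N2)] Let $t$ exceed the degree of the filtration. There is a closed subset of $(G/\Gamma)^{\{0,1\}^t}$ that contains all the points
$$\big(g(n+\omega_1u_1+\dots+\omega_tu_t)\Gamma\big)_{\omega\in\{0,1\}^t},\qquad n,u_1,\dots,u_t\in\Z^d,$$
and on which the coordinate $\omega=(1,\dots,1)$ is a continuous function of the others. See [GT1, Appendix E] and [T, Section 1.6].
\item[(N3)] A nil-family on $\Z$ is compact for pointwise convergence, since $g$ can be chosen with bounded Taylor coefficients [GTZ, Appendix C].
\end{enumerate}
Let $\cN$ be the uniform closure of the set of sequences $n\mapsto\int\psi(n)\,d\lambda(\psi)$, where $\lambda$ is a Borel probability measure on some nil-family. Taking products of nilmanifolds shows that $\cN$ is a translation invariant algebra. It contains the nilsequences. The composition of an element of $\cN$ on $\Z$ with an integer polynomial on $\Z^d$ belongs to $\cN$ on $\Z^d$. By dominated convergence, (N1) holds for every element of $\cN$.

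Let $\cZ(T)$ be the $\sigma$-algebra generated by all the Host--Kra factors of $T$ [HK]. It is trivial when $T$ is weakly mixing. We quote two theorems about a single transformation.
\begin{enumerate}
\item[(Q1)] Let $q_1,\dots,q_r$ be nonconstant integer polynomials in any number of variables, with nonconstant pairwise differences. If $F_1,\dots,F_r$ are bounded and $\E(F_1|\cZ(T))=0$, then the averages of $\prod_jF_j\circ T^{q_j}$ tend to $0$ in $L^2$ along every F{\o}lner sequence. This is [L2], applied to the ergodic components.
\item[(Q2)] If $|f|\leq1$ and $\epsilon>0$, there is a function $\tilde f$ such that $|\tilde f|\leq1$, $\|\E(f|\cZ(T))-\tilde f\|_1\leq\epsilon$, and $(\tilde f(T^tx))_{t\in\Z}$ is a nilsequence for a.e.\ $x$. This follows from [CFH, Proposition 3.1] and the martingale theorem.
\end{enumerate}

An \emph{array} is a bounded measurable function $A(n,x)$ on $\Z^d\times X$. We call it
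\begin{itemize}
\item \emph{$v$-invariant} if $A(n+v,x)=A(n,x)$;
\item \emph{nil} if $A(\cdot,x)\in\cN$ for a.e.\ $x$;
\item \emph{null} if $\Av_{n\in\Phi_N}A(n,\cdot)\to0$ in $L^1$ for every F{\o}lner sequence.
\end{itemize}
The averages of a nil array converge a.e., hence in norm.

For a list $\bv=(v_1,\dots,v_s)$ of integer vectors and a sequence $A$ on $\Z^d$, define
$$\|A\|_{n,H}^{2^s}=\Av_{h^0,h^1\in[H]^s}\ \prod_{\omega\in\{0,1\}^s}A\Big(n+\sum_jh_j^{\omega_j}v_j\Big).$$
Thus $\|A\|_{n,H}$ is the Gowers box norm of the function $h\mapsto A(n+h\cdot\bv)$ on $[H]^s$, where $h\cdot\bv=\sum h_jv_j$. It is a seminorm, and it is at most the $L^{2^s}$ norm of that function. By $s$ applications of the Cauchy--Schwarz inequality,
\begin{equation}\label{gcs}
\Big|\Av_{h\in[H]^s}A(n+h\cdot\bv)\prod_{j=1}^s\beta_j(h)\Big|\leq\|A\|_{n,H}
\end{equation}
whenever $|\beta_j|\leq1$ and $\beta_j$ does not depend on $h_j$. For an array we define the seminorm
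$$\nn{A}_{\bv}=\limsup_{H\to\infty}\ \UAv_n\int\|A(\cdot,x)\|_{n,H}\,d\mu(x).$$

\begin{lemma}\label{elim}
Let $\psi$ be a nil array with $|\psi|\leq1$, let $v_0,\dots,v_s\in\Z^d$, and let $\delta>0$. There is an integer $t\geq1$ with the following property. Let $\bv$ consist of $v_1,\dots,v_s$ followed by $t$ copies of $v_0$. If $|A|\leq2$, and $c_j$ is a $v_j$-invariant array with $|c_j|\leq1$ for $1\leq j\leq s$, then for every F{\o}lner sequence
$$\limsup_N\int\Big|\Av_{n\in\Phi_N}A\psi c_1\cdots c_s\Big|\,d\mu\leq t\nn{A}_{\bv}+3\delta.$$
\end{lemma}

\begin{proof}
Fix $x$ with $\psi(\cdot,x)\in\cN$ and drop it from the notation. We claim that for all sufficiently large $t$,
\begin{equation}\label{local}
\Big|\Av_{h\in[H]^{s+t}}(A\psi c_1\cdots c_s)(n+h\cdot\bv)\Big|\leq t\|A\|_{n,H}+\delta
\end{equation}
for all $n$ and $H$, and all sequences $A,c_j$ as in the statement. Approximate $\psi$ within $\delta/4$ by an integral over a nil-family. It then suffices to prove \eqref{local}, with $\delta/2$ in place of $\delta$, for all members $F(g(n)\Gamma)$ of that family.

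Let $t_0$ exceed the degree of the filtration, and let $t\geq t_0$. We apply (N2) to the parallelepiped with sides $h_{s+1}v_0,\dots,h_{s+t_0}v_0$ and last vertex $n+h\cdot\bv$. Every other vertex is independent of at least one of $h_{s+1},\dots,h_{s+t_0}$. By the Stone--Weierstrass theorem, $F(g(n+h\cdot\bv)\Gamma)$ is therefore uniformly within $\delta/4$ of a sum of at most $C$ products $\prod_{j\leq t_0}\beta_j(h)$, with $|\beta_j|\leq1$ and $\beta_j$ independent of $h_{s+j}$. As the Lipschitz ball is compact in the uniform norm, $C$ depends only on the family and on $\delta$. The factor $c_j(n+h\cdot\bv)$ is independent of $h_j$. So \eqref{gcs} proves the claim for $t\geq\max(C,t_0)$.

For given $t,n,H$, the validity of \eqref{local} for all $A,c_j$ is a closed condition on finitely many values of $\psi$. Hence the set of $x$ for which \eqref{local} always holds is measurable. We choose $t$ so that it has measure at least $1-\delta$. By the F{\o}lner property, replacing $n$ by $n+h\cdot\bv$ and averaging over $h$ changes the average over $\Phi_N$ by $o(1)$. It remains to integrate \eqref{local} and let $N$ and then $H$ tend to infinity.
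\end{proof}

Let $M$ be a finite list of points of $\Z^d$, and put $a^M(n,x)=\prod_{m\in M}a(n+m,x)$. Given a subspace $W$, we say that an entry of $M$ is \emph{isolated modulo $W$} if no other entry is congruent to it modulo $W$. The next lemma is used in this section only with $M=(0)$.

\begin{lemma}\label{unif}
Let $a(n,x)=f(T^{p(n)}x)$, where $p$ is nonconstant, $|f|\leq1$ and $\E(f|\cZ(T))=0$. Suppose that $M$ has an entry that is isolated modulo $W(p)$. Let $\psi$ be a nil array, and let $c_1,\dots,c_s$ be arrays, each invariant under an integer vector outside $V(p)$. Then $a^M\psi c_1\cdots c_s$ is null.
\end{lemma}

\begin{proof}
We use Lemma \ref{elim} with a vector $v_0\notin V(p)$. It reduces the problem to showing that $\nn{a^M}_{\bv}=0$ for every list $\bv=(v_1,\dots,v_r)$ of vectors outside $V(p)$.

If this failed, there would be a F{\o}lner sequence $(\Psi_N)$ and integers $H_N\to\infty$ such that the averages of
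$$\int\prod_{m\in M}\prod_{\omega\in\{0,1\}^r}f(T^{q_{m,\omega}}x)\,d\mu,\qquad q_{m,\omega}=p\Big(n+m+\sum_jh_j^{\omega_j}v_j\Big),$$
over $(n,h^0,h^1)\in\Psi_N\times[H_N]^{2r}$ stay away from $0$. These sets form a F{\o}lner sequence in $\Z^{d+2r}$.

Let $m_0$ be the isolated entry. If $\omega_j=1$ for some $j$, then $q_{m,\omega}$ depends on $h_j^1$, because $\partial_{v_j}p\neq0$, whereas $q_{m_0,0}$ does not. If $\omega=0$ and $m$ is another entry, then $q_{m,0}-q_{m_0,0}$ is nonconstant by \eqref{diff}. So, when we merge the factors whose exponents differ by constants, the factor $f\circ T^{q_{m_0,0}}$ stays alone. This contradicts (Q1).
\end{proof}

The third lemma supplies the counterexamples for both Theorem 1 and Theorem 2.

\begin{lemma}\label{counter}
Assume that $V_1=V_2=V$. For $i=1,2$ let $(Y_i,\nu_i,S_i)$ be a nonatomic weakly mixing system, and let $g_i:Y_i\to\{-1,1\}$ have mean zero. Assume one of the following.
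\begin{enumerate}
\item[(i)] For each $i$, either $W_i=V$ or the functions $g_i\circ S_i^m$, $m\in\Z$, are independent.
\item[(ii)] $W_1=W_2\neq V$, and $\partial_hp_i=c_i\ell(h)$ on $W_1\cap\Z^d$, where the $c_i$ are nonzero integers and $\ell$ is a homomorphism to $\Z$. Moreover $Y_1=Y_2$, $\nu_1=\nu_2$, $g_1=g_2$, and $S_1=R^{c_2}$, $S_2=R^{c_1}$ for some transformation $R$.
\end{enumerate}
Then there are transformations $T_i$ of one space, isomorphic to $S_i\times S_i$, and functions $f_i$, such that the averages of $\int f_1(T_1^{p_1(n)}x)f_2(T_2^{p_2(n)}x)\,d\mu$ diverge along a sequence of cubes with side lengths tending to infinity.
\end{lemma}

\begin{proof}
For a cube $B$ and $t\in\Z^d$, consider the random word
$$\xi_i^{B,t}(y)=\big(g_i(S_i^{p_i(t+h)}y)\big)_{h\in B}.$$
Split $B$ into its intersections with the cosets of $W_i$, and choose a point $h_C$ in each part $C$. By \eqref{diff}, the letters indexed by $C$ are obtained by evaluating the fixed map $(g_i\circ S_i^{\partial_{h-h_C}p_i})_{h\in C}$ at the point $S_i^{p_i(t+h_C)}y$.

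The polynomials $p_i(t+h_C)$ are nonconstant and have nonconstant differences. Applying (Q1) to $S_i$ and to $S_i\times S_i$ gives the following. As $t\to\infty$ outside a set of density zero, the subwords indexed by the parts become asymptotically independent of each other and of any given finite partition of $Y_i$.

The limiting law $\lambda_B$ of the word is the same for $i=1$ and $i=2$. In case (i) it assigns independent fair signs to the cosets of $V$. In case (ii) the parts are the same for both values of $i$, and $S_i^{\partial_hp_i}=R^{c_1c_2\ell(h)}$.

Let $B_j=[j]^d$. We can now choose $t_1,t_2,\dots$ successively so that, for both values of $i$, the law of $\xi_i=(\xi_i^{B_j,t_j})_{j\geq1}$ is within $1/100$ of $\lambda=\bigotimes_j\lambda_{B_j}$ in total variation. Take two random sequences of words $\eta_1,\eta_2$, each with law $\lambda$, whose $j$th words are equal for even $j$ and independent for odd $j$. Couple $y_i\in Y_i$ with $\eta_i$ so that $\xi_i(y_i)=\eta_i$ with probability at least $0.99$, and glue these couplings. We obtain a coupling $\rho$ of $\nu_1$ and $\nu_2$ for which
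$$\Av_{n\in t_j+B_j}\int g_1(S_1^{p_1(n)}y_1)\,g_2(S_2^{p_2(n)}y_2)\,d\rho$$
is at least $0.96$ for even $j$ and at most $0.04$ for odd $j$.

Let $X=Y_1\times Y_2\times[0,1]$, and let $\mu$ be the product of $\rho$ and Lebesgue measure. The projection $X\to Y_i$ has nonatomic conditional measures. By Rokhlin's theorem there is an isomorphism from $X$ onto $(Y_i\times Y_i,\nu_i\times\nu_i)$ whose first coordinate is this projection. We use it to transport $S_i\times S_i$ to a transformation $T_i$ of $X$, and we put $f_i(x)=g_i(y_i)$.
\end{proof}

\noindent{\bfseries End of the proof of Theorem 1.}
If $V_1=V_2$, we apply Lemma \ref{counter}(i) to two Bernoulli shifts and take $f_i=1$ for $i>2$.

Now suppose that the $V_i$ are distinct, and number them so that their dimensions are nondecreasing. For $j>i$ we then have $V_j\not\subset V_i$. So the array $f_j(T_j^{p_j(n)}x)$ is invariant under an integer vector outside $V_i$.

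Fix $\epsilon>0$ and take $\tilde f_i$ from (Q2). We replace $f_i$ by $\tilde f_i$ for $i=1,\dots,k$ in turn. At step $i$ the product of the earlier factors is a nil array. Lemma \ref{unif}, applied to $(f_i-\E(f_i|\cZ(T_i)))/2$, shows that replacing $f_i$ by $\E(f_i|\cZ(T_i))$ changes the product by a null array. Passing from there to $\tilde f_i$ changes each average by at most $\epsilon$ in $L^1$.

Writing $A_N(f_1,\dots,f_k)$ for \eqref{main}, we have shown that
\begin{equation}\label{char}
\limsup_N\|A_N(f_1,\dots,f_k)-A_N(\tilde f_1,\dots,\tilde f_k)\|_1\leq k\epsilon.
\end{equation}
The second averages are those of a nil array, so they converge. Since $\epsilon$ is arbitrary, \eqref{main} is a Cauchy sequence. \qed

\section{Proof of Theorem 2}

Let $|b|\leq1$. We say that the array $b$ is \emph{thin along} $w\in\Z^d$ if, for each $\epsilon>0$ and all large $H$, there is a set $\mathcal W\subset[-1,1]^H$ of at most $e^{\epsilon H}$ words such that
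$$\mu\big\{x:(b(n+mw,x))_{m\in[H]}\notin\mathcal W\big\}\leq\epsilon\quad\text{for every }n.$$
Thinness is preserved by translations and finite products, and by replacing $w$ with a positive multiple.

Suppose that $T$ has zero entropy, that $f$ takes finitely many values in $[-1,1]$, and that $w\in W(p)\cap\Z^d$. Then $f(T^{p(n)}x)$ is thin along $w$. Indeed, by \eqref{diff} the word in question has the law of $(f\circ T^{cm})_{m\in[H]}$, where $c=\partial_wp$. Its entropy is at most $\epsilon^2H$ for large $H$. By Markov's inequality, the words of probability at least $e^{-\epsilon H}$ have total probability at least $1-\epsilon$.

The following lemma removes a thin factor from an average.

\begin{lemma}\label{thin}
Let $|A|\leq1$ and let $b$ be thin along $w$. Suppose that $\prod_lA(n+m_lw,x)$ is null for every finite list of integers $(m_l)$ in which some value occurs exactly once. Then $Ab$ is null.
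\end{lemma}

\begin{proof}
Fix $0<\epsilon<1/2$. Take a large $H$ and a corresponding set $\mathcal W$, and let $q=\lceil\epsilon H\rceil\leq2\epsilon H$. We shift $n$ by $mw$, average over $m\in[H]$, and bound the maximum over $\mathcal W$ by the $\ell^{2q}$ norm. This gives
\begin{multline*}
\int\Big|\Av_{n\in\Phi_N}Ab\Big|\,d\mu\\
\leq\epsilon+o(1)+\Big(\sum_{\beta\in\mathcal W}\ \Av_{n\in\Phi_N}\int\Big(\Av_{m\in[H]}\beta_mA(n+mw,x)\Big)^{2q}d\mu\Big)^{1/2q}.
\end{multline*}
Expand the power. A list $(m_1,\dots,m_{2q})$ in which some value occurs exactly once contributes $o(1)$ as $N\to\infty$. Every other list uses at most $q$ values, so the proportion of these lists is at most
$$H^{-2q}\binom Hqq^{2q}\leq(eq/H)^q.$$
Since $|\mathcal W|^{1/2q}\leq e^{1/2}$, the upper limit of the left side is at most $\epsilon+e\sqrt{2\epsilon}$.
\end{proof}

\begin{lemma}\label{unifthin}
Under the hypotheses of Lemma \ref{unif}, let $b_1,\dots,b_r$ be thin along integer vectors $w_1,\dots,w_r$ outside $W(p)$. Then $a^M\psi c_1\cdots c_sb_1\cdots b_r$ is null.
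\end{lemma}

\begin{proof}
We may assume that all the factors are bounded by $1$. We argue by induction on $r$, the case $r=0$ being Lemma \ref{unif}.

Since $w_r\notin W(p)$, there is a positive multiple $w$ of $w_r$ such that $m-m'+tw\notin W(p)$ for all $m,m'\in M$ and all integers $t\neq0$. Put
$$A=a^M\psi c_1\cdots c_sb_1\cdots b_{r-1},$$
and let $(m_l)$ be a list of integers in which $m_{l_0}$ occurs exactly once. Then $\prod_lA(n+m_lw,x)$ has the same form as $A$, with $M$ replaced by the list of all the points $m+m_lw$, $m\in M$. If $m_0$ is an isolated entry of $M$, our choice of $w$ makes $m_0+m_{l_0}w$ isolated in the new list. So this product is null by the induction hypothesis. Lemma \ref{thin} now shows that $Ab_r$ is null.
\end{proof}

\noindent{\bfseries End of the proof of Theorem 2.}
Assume (b). Call an index $j$ \emph{flat} if $j\in Z$ and $W_j\neq V_j$. Among the indices that share a space $V$, condition (b) allows at most one that is not flat. It also forces the spaces $W_j$ of the flat ones to be distinct, and these spaces all have dimension $\dim V+1$.

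We number the indices so that $\dim V_i$ is nondecreasing and, among those that share a space, the index that is not flat comes first. For $j>i$ there are then two possibilities:
\begin{itemize}
\item $V_j\not\subset V_i$;
\item $V_j=V_i$, $T_j$ has zero entropy and $W_j\not\subset W_i$.
\end{itemize}
In the first case the $j$th factor is invariant under a vector outside $V_i$. In the second case it is thin along a vector outside $W_i$, provided that $f_j$ takes finitely many values.

Approximating such $f_j$ in $L^1$ by simple functions, we conclude from Lemma \ref{unifthin} that step $i$ of the proof of Theorem 1 remains valid. Hence \eqref{char} holds and the averages converge.

Conversely, suppose that the indices $1,2$ violate (b), with $V_1=V_2=V$. Let $R$ be a weakly mixing transformation of zero entropy on a nonatomic space.

If one of the two indices is flat, then $W_1=W_2\neq V$. The homomorphisms $h\mapsto\partial_hp_i$ from $W_1\cap\Z^d$ to $\Z$ have the same kernel, so they are nonzero multiples of a single one. Lemma \ref{counter}(ii) gives a counterexample in which $T_1$ and $T_2$ are weakly mixing and have zero entropy.

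If neither index is flat, we use Lemma \ref{counter}(i), with $S_i=R$ when $i\in Z$ and with a Bernoulli shift otherwise. In both cases we take $f_i=1$ and $T_i$ isomorphic to $R$ for $i>2$. \qed

\section{Proof of Theorem 3}

We first prove a lemma about bounded sequences. It uses two results of Green and Tao. The first rests on the inverse theorem of [GTZ].
\begin{enumerate}
\item[(Q3)] For each $r$ and $\epsilon>0$ there is a nil-family on $\Z$ with the following property. Every function $\beta:J\to[-1,1]$ on an interval $J$ is within $\epsilon$, in the normalized Gowers norm $U^{r}(J)$, of a member of the family that is bounded by $1$. This is a weak form of [GT2, Theorem 1.2].
\item[(Q4)] Let $\ell_1,\dots,\ell_m$ be nonzero and pairwise nonproportional integer linear forms on $\Z^D$. There are $r$ and $C$ such that for each $\delta>0$ there is $\epsilon>0$ with
$$\Big|\Av_{h\in[H]^D}\prod_i\beta_i(t+\ell_i(h))\Big|\leq\delta$$
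whenever $H$ is large, $|t|\leq H$, all $|\beta_i|\leq2$, and one of the $\beta_i$ has $U^r([-CH,CH])$ norm at most $\epsilon$. This is the generalized von Neumann inequality [GT1, Proposition 7.1].
\end{enumerate}

\begin{lemma}\label{dual}
Let $\beta$ be a bounded sequence on $\Z$, and let $\ell_1,\dots,\ell_m$ be as in \textup{(Q4)}. Suppose that $H_j\to\infty$ and that
$$D(t)=\lim_j\Av_{h\in[H_j]^D}\prod_{i=1}^m\beta(t+\ell_i(h))$$
exists for every $t\in\Z$. Then $D\in\cN$.
\end{lemma}

\begin{proof}
We may assume $|\beta|\leq1$. Fix $\delta>0$. By (Q3) and (Q4), for large $j$ we can replace $\beta$ in the $j$th average by a member $\beta_j$ of a fixed nil-family, with an error at most $m\delta$ for all $|t|\leq H_j$.

The sequences $t\mapsto\prod_i\beta_j(t+\ell_i(h))$ all belong to one nil-family $\mathcal K$, which lives on the $m$th power of the nilmanifold. So the modified average equals $\int_{\mathcal K}\psi(t)\,d\lambda_j(\psi)$ for some probability measure $\lambda_j$. By (N3) the measures $\lambda_j$ have a weak limit point $\lambda$, and then
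$$\Big|D(t)-\int\psi(t)\,d\lambda(\psi)\Big|\leq m\delta\quad\text{for all }t\in\Z.\qedhere$$
\end{proof}

We use Walsh's theorem in the following form, for which see [W] and [Z].
\begin{enumerate}
\item[(Q5)] If $R_1,\dots,R_m$ generate a nilpotent group, the $q_i$ are integer polynomials in any number of variables and the $F_i$ are bounded, then the averages of $\prod_iF_i\circ R_i^{q_i}$ converge in $L^2$ along every F{\o}lner sequence. The limit does not depend on the sequence.
\end{enumerate}

\begin{lemma}\label{nilclass}
Let $V$ be a hyperplane, and let $I$ be a set of indices such that $V_i=V$ for $i\in I$ and the $T_i$, $i\in I$, generate a nilpotent group $G$. Put
$$a(n,x)=\prod_{i\in I}f_i(T_i^{p_i(n)}x).$$
For every list $\bv=(v_1,\dots,v_s)$ of integer vectors outside $V$ and every $\epsilon>0$, there is a nil array $\psi$ with $|\psi|\leq1$ and $\nn{a-\psi}_{\bv}\leq\epsilon$.
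\end{lemma}

\begin{proof}
Let $L:\Z^d\to\Z$ be a surjective homomorphism with kernel $V\cap\Z^d$. Let $\cA$ be the algebra generated by the arrays $f(R^{q(L(n))}x)$ with $R\in G$, $q\in\Z[t]$ and $f$ bounded. It is translation invariant and contains $a$.

Put $\|\beta\|_B^2=\UAv_n\int\beta^2d\mu$. Let $\overline\cA$ consist of the arrays that depend on $n$ only through $L(n)$ and can be approximated by elements of $\cA$ in the seminorm $\|\cdot\|_B$. By the Weierstrass theorem, $\overline\cA$ is closed under composition with continuous functions, and the approximants can be chosen with the same uniform bound as the array they approximate. By (Q5), the limit
$$\langle\beta,\gamma\rangle=\lim_N\Av_{n\in\Phi_N}\int\beta\gamma\,d\mu$$
exists on $\overline\cA$, is independent of the F{\o}lner sequence, and satisfies $\langle\beta,\beta\rangle=\|\beta\|_B^2$. We also note that
\begin{equation}\label{cont}
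\nn{\gamma}_{\bv}\leq4\|\gamma\|_B^{1/2^s}\quad\text{when }|\gamma|\leq4.
\end{equation}

\smallskip
\noindent\emph{Dual arrays are nil.} For $\beta\in\cA$ let
$$D_H(n,x)=\Av_{h^0,h^1\in[H]^s}\ \prod_{\omega\neq0}\beta\Big(n+\sum_j\omega_j(h^1_j-h^0_j)v_j,\ x\Big),$$
where $\omega$ ranges over $\{0,1\}^s$. This array belongs to $\cA$. By (Q5), for each $n$ the functions $D_H(n,\cdot)$ converge in $L^2$ to a function $D(n,\cdot)$. Along a subsequence the convergence holds for a.e.\ $x$ and all $n$. The forms $\sum_j\omega_jL(v_j)(h_j^1-h_j^0)$, $\omega\neq0$, are nonzero and pairwise nonproportional, because $L(v_j)\neq0$. So Lemma \ref{dual} shows that $D$ is a nil array.

We claim that $\|D_H-D\|_B\to0$. Apply (Q5) to the sets $\Psi_j\times[H_j]^{2s}\times[H'_j]^{2s}$, where $(\Psi_j)$ is any F{\o}lner sequence and $H_j,H_j'\to\infty$ in any manner. It shows that $\Av_{n\in\Psi_j}\int D_{H_j}D_{H'_j}\,d\mu$ has a limit independent of all these choices. Consequently
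$$\Av_{n\in\Psi_j}\int(D_{H_j}-D_{H_j'})^2d\mu\to0.$$
If the claim failed, we could choose $H_j$ and $\Psi_j$ so that $\Av_{n\in\Psi_j}\int(D_{H_j}-D)^2d\mu$ stays away from $0$. Taking each $H_j'$ large enough would give a contradiction. Thus the claim holds and $D\in\overline\cA$.

A translation of $n$ shows that $\langle\beta,D_H\rangle=\lim_N\Av_{n\in\Phi_N}\int\|\beta\|_{n,H}^{2^s}\,d\mu$. By Jensen's inequality we obtain
\begin{equation}\label{corr}
\langle\beta,D\rangle\geq\nn{\beta}_{\bv}^{2^s}.
\end{equation}

\smallskip
\noindent\emph{Choice of $\psi$.} Let $\mathcal C$ be the set of nil arrays in $\overline\cA$ that are bounded by $1$. Suppose that $\psi\in\mathcal C$ and that $u=a-\psi$ satisfies $\nn{u}_{\bv}>\epsilon$. Put $\gamma=\epsilon^{2^s}$ and $K=2^{2^s}$.

By \eqref{cont} we can choose $\beta\in\cA$ with $|\beta|\leq2$, $\nn{\beta}_{\bv}>\epsilon$ and $\|u-\beta\|_B\leq\gamma/2K$. Its dual array satisfies $|D|\leq K$, so \eqref{corr} gives $\langle u,D\rangle\geq\gamma/2$. With $\eta=\gamma/2K^2$ it follows that
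$$\|u-\eta D\|_B^2\leq\|u\|_B^2-\gamma^2/4K^2.$$
Truncating $\psi+\eta D$ to the range $[-1,1]$ does not increase its distance to $a$. The truncated array belongs to $\mathcal C$, because $\cN$ is a uniformly closed algebra. Hence $\|a-\psi\|_B^2$ exceeds its infimum over $\mathcal C$ by at least $\gamma^2/4K^2$. Any $\psi\in\mathcal C$ that comes closer to the infimum satisfies the conclusion.
\end{proof}

\noindent{\bfseries End of the proof of Theorem 3.}
We multiply together the factors of \eqref{main} that have the same space $V$, and list the resulting arrays by nondecreasing dimension of $V$. Each array is then invariant under a vector outside the space of any given earlier array. Fix $\delta>0$. We replace the arrays by nil arrays bounded by $1$, one after the other.

An array with a single factor is treated as in the proof of Theorem 1, at a cost of $\delta$.

Now let $a$ be an array with several factors and with hyperplane $V$. We apply Lemma \ref{elim} to the product of the nil arrays already obtained, to vectors $v_1,\dots,v_s\notin V$ under which the later arrays are invariant, and to any $v_0\notin V$. This gives $t$ and $\bv$. Lemma \ref{nilclass} provides a nil array $\psi$ with $\nn{a-\psi}_{\bv}\leq\delta/t$. So replacing $a$ by $\psi$ changes the averages by at most $4\delta+o(1)$ in $L^1$.

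In the end the averages \eqref{main} are within $4k\delta+o(1)$ of the averages of a nil array. They therefore form a Cauchy sequence. \qed

\section{Proof of the Corollaries}

\subsection{Corollary 1}
When $T_i$ is weakly mixing we can take $\tilde f_i=\int f_i\,d\mu$ and $\epsilon=0$ in \eqref{char}. This proves the first assertion.

For the second we use martingale differences, as Derrien and Lesigne did [DL]. Number the indices as in Theorem 1, and replace the functions by their integrals in turn. It is enough to show that the averages over $[N]^d$ tend to $0$ a.e.\ when $f_1,\dots,f_{i-1}$ are constant and $\int f_i\,d\mu=0$. Write $T=T_i$ and $p=p_i$.

Since $T$ is a K-automorphism, there is a decreasing family of $\sigma$-algebras $\mathcal F_j=T^{-j}\mathcal F_0$, $j\in\Z$, that generates $\mathcal B$ and has trivial intersection. So $f_i$ is an $L^2$ limit of finite sums of the bounded functions $\E(f_i|\mathcal F_j)-\E(f_i|\mathcal F_{j+1})$. The maximal operator $\sup_N\Av_{n\in[N]^d}|f|\circ T^{p(n)}$ is bounded on $L^2$ [MT]. We may therefore assume that $f_i$ is one of these differences. Then $\int\prod_lf_i\circ T^{m_l}d\mu=0$ whenever the $m_l$ are distinct.

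Let $\bv$ be a nonempty list of $s$ vectors outside $V_i$ that contains an invariance vector for each later factor. Let $a(n,x)=f_i(T^{p(n)}x)$ and $H=\lfloor\sqrt N\rfloor$. The $2^s$ polynomials $p(n+\sum_jh_j^{\omega_j}v_j)$ are distinct, so two of them agree only on a proportion $O(1/H)$ of $[N]^d\times[H]^{2s}$. By \eqref{gcs}, the $L^1$ norm of the $N$th average is at most a constant times
$$H/N+\Big(\Av_{n\in[N]^d}\int\|a\|_{n,H}^{2^s}\,d\mu\Big)^{1/2^s}=O(N^{-c}),\qquad c=2^{-s-1}.$$
Hence the averages tend to $0$ a.e.\ along $N=\lfloor(1+\eta)^j\rfloor$, for every $\eta>0$. As the functions are bounded, they tend to $0$ a.e.\ along all $N$. \qed

\subsection{Corollary 2}
Let $\psi_i(t)=F_i(a_i^ty_i)$, $1\leq i\leq k$, be basic nilsequences. We first show that, for all sufficiently divisible $r$,
\begin{equation}\label{prod}
\lim_N\Av_{n\in\Phi_N}\prod_i\psi_i(p_i(rn))=\prod_i\lim_N\Av_{t\in[N]}\psi_i(rt).
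\end{equation}
For such $r$ the orbit closure $Y_i$ of $y_i$ under $b_i=a_i^r$ is a connected nilmanifold, on which $b_i$ is totally ergodic. The polynomials $q_i(n)=p_i(rn)/r$ have integer coefficients and still satisfy the hypothesis on sums $\sum\phi_i(q_i)$. We must show that $(b_i^{q_i(n)}y_i)_i$ is equidistributed in $\prod_iY_i$.

By Leibman's criterion [L1] and [FK], it suffices to check this when each $Y_i$ is a torus and $b_i$ is a unipotent affine map. A character of $Y_i$ then takes the value $e^{2\pi\sqrt{-1}\,\phi_i(t)}$ at $b_i^ty_i$, for some $\phi_i\in\R[t]$. If the character is nontrivial, total ergodicity forces some nonconstant term of $\phi_i$ to have an irrational coefficient.

Apply to all the coefficients a $\Q$-linear map $\R\to\Q$ that vanishes on $\Q$ but not on this coefficient. Our hypothesis then shows that some nonconstant term of $\sum_i\phi_i(q_i(n))$ has an irrational coefficient. Weyl's theorem gives the equidistribution, and \eqref{prod} follows.

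Let $\Lambda_r$ be the limit of \eqref{main} for the polynomials $p_i(rn)$ and the functions $f_i=\mathbf 1_A$. It exists by Theorem 1. Let $\mathcal I_{i,r}$ be the $\sigma$-algebra of $T_i^r$-invariant sets, which is contained in $\cZ(T_i)$. We use \eqref{char}, in which the functions $\tilde f_i$ do not depend on $r$. For a.e.\ $x$ we approximate the sequences $\tilde f_i(T_i^tx)$ uniformly by basic nilsequences, and apply \eqref{prod} and the ergodic theorem. By dominated convergence this gives
$$\lim_{R\to\infty}\Big\|\Lambda_{R!}-\prod_i\E(\mathbf 1_A|\mathcal I_{i,R!})\Big\|_1=0.$$

An inequality of Chu [C] states that $\int f\prod_{i=1}^k\E(f|\mathcal I_i)\,d\mu\geq(\int f\,d\mu)^{k+1}$ for every bounded $f\geq0$ and arbitrary sub-$\sigma$-algebras $\mathcal I_i$. So there is an $r$ such that, along every F{\o}lner sequence,
$$\lim_N\Av_{n\in\Phi_N}\mu\Big(A\cap\bigcap_iT_i^{-p_i(rn)}A\Big)>\mu(A)^{k+1}-\epsilon.$$
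If the set in the corollary were not syndetic, its complement would contain $r\Phi_N$ for a sequence of cubes $\Phi_N$ with side lengths tending to infinity. This contradicts the last inequality. \qed

\end{document}
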